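\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\vep}{\varepsilon}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\Span}{span}

\title{Sharp error estimates and uniformly accurate exponential wave integrators of arbitrary order for the nonlinear Schr\"odinger equation with wave operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the uniform convergence order of the exponential wave integrator sine pseudospectral (EWI-SP) method of Bao and Cai for the nonlinear Schr\"odinger equation with wave operator (NLSW), and we remove its order reduction. The wave operator has strength $\vep^2$ with $\vep\in(0,1]$, and the initial velocity differs from that of the limiting Schr\"odinger equation by $O(\vep^\alpha)$. For $0\le\alpha<2$ and time step $\tau$, we prove that the temporal error of EWI-SP is $O(\tau^2+\min\{\vep^{2+\alpha},\tau^2\vep^{\alpha-2}\})$ and that the second term is attained. The uniform order is therefore exactly $1+\alpha/2$, whereas the known bound was $4/(4-\alpha)$. For every $p\ge2$ we then construct an explicit multistep integrator with one evaluation of the nonlinearity per step and error $O(\tau^p)$ uniformly in $\vep$. The construction covers every $\alpha>-2$ and, for polynomial nonlinearities, the Klein--Gordon scaling $\alpha=-2$. The estimates hold in dimensions $d\le3$ with no relation between time step and mesh size. The exact solution is only assumed to be bounded, and the Sobolev index required of the initial value is sharp.
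\end{abstract}

\section{Introduction}

This paper concerns the nonlinear Schr\"odinger equation with wave operator (NLSW)
\begin{equation}\label{nlsw}
\begin{cases}
i\partial_t\psi-\vep^2\partial_{tt}\psi+\Delta\psi+f(|\psi|^2)\psi=0,& x\in\Omega,\ t>0,\\
\psi(\cdot,0)=\psi_0,\quad \partial_t\psi(\cdot,0)=\psi_1^\vep,\quad \psi|_{\partial\Omega}=0,
\end{cases}
\end{equation}
on a box $\Omega\subset\mathbb R^d$, $d=1,2,3$. Here $\psi$ is complex valued, $0<\vep\le1$, and $f\in C^\infty([0,\infty))$ is real valued. The equation arises in the nonrelativistic limit of the Klein--Gordon equation \cite{MNO}, for Langmuir wave envelopes \cite{BeCo}, and for light bullets \cite{Xin}.

Setting $\vep=0$ gives the nonlinear Schr\"odinger equation (NLS), which prescribes its own initial velocity $\psi_1$. One therefore writes
\begin{equation}\label{ini}
\psi_1^\vep=\psi_1+\vep^\alpha\omega^\vep,\qquad \psi_1=i\big(\Delta\psi_0+f(|\psi_0|^2)\psi_0\big).
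\end{equation}
The solution carries an oscillation in time of wavelength $O(\vep^2)$ and amplitude $O(\vep^{2+\min\{\alpha,2\}})$ \cite{BC12}. The data are called well-prepared if $\alpha\ge2$, ill-prepared if $0\le\alpha<2$, and singular if $-2<\alpha<0$.

Error bounds that are uniform in $\vep$ were obtained by Bao and Cai, first for finite difference methods \cite{BC12} and then for the exponential wave integrator sine pseudospectral (EWI-SP) method \cite{BC14}. For ill-prepared data they bounded the temporal error of EWI-SP by both $\tau^2/\vep^{2-\alpha}$ and $\tau^2+\vep^2$, which gives the uniform rate $\tau^{4/(4-\alpha)}$. Very recently, Bao and Liu \cite{BL} proved the same rate for a symmetric exponential wave integrator (EWI), together with the rate $\tau^{1+\alpha/2}$ for singular data. Long-time estimates for weak nonlinearities are given in \cite{FGY,Li}. Uniform second order has been reached by multiscale constructions, namely the two-scale method of Zhao \cite{Zhao} and the nested Picard integrator of Cai and Guo \cite{CG,Guo}. For the Klein--Gordon equation there are uniformly accurate methods of first and second order \cite{BL2,BFS,CS,CCLM}, and higher orders are available through averaging in a phase variable \cite{CLMV} or Picard iteration inside each step \cite{MO}.

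Here we show that the exponent $4/(4-\alpha)$ is not sharp for $0<\alpha<2$. The exact uniform order of EWI-SP is $1+\alpha/2$, and polynomial extrapolation of higher degree does not improve it. We then show that a change of the extrapolation weights suffices to reach any uniform order $p$. The resulting fitted EWI is an explicit linear multistep method. It has no phase variable, no inner iteration after the start, and no derivative of $f$. We are not aware of an earlier method of arbitrary uniform order for (\ref{nlsw}) with one evaluation of the nonlinearity per step.

Several ingredients are classical. Fitting multistep weights to trigonometric functions and their polynomial multiples goes back to Gautschi \cite{Gau} and Stiefel and Bettis \cite{SB}. Exponential Adams methods and their iterative start are analyzed in \cite{HO}. The splitting into slow and fast components is that of \cite{BC14,BL}, and fractional rates for an EWI applied to the NLS appear in \cite{BW}. Our local expansion of the solution is related to modulated Fourier expansions \cite{HLW} and to nested Picard iteration, but it enters only the proofs.

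Section 2 presents the methods and the main results. Section 3 contains the error analysis of EWI-SP, and section 4 the lower bound. The fitted method is analyzed in section 5. Section 6 compares the theory with published computations, and section 7 concludes. We write $a\lesssim b$ if $|a|\le Cb$ with $C$ independent of $\vep$, of $\tau$ and of the mesh size $h$, and $a\asymp b$ if $a\lesssim b\lesssim a$.

\section{Exponential wave integrator sine pseudospectral methods and results}

We extend functions on $\Omega$ by odd reflection in each variable to the torus $\mathbb T$ with doubled sides. Let $A=-\Delta$ and $\|z\|_r=\|(1+A)^{r/2}z\|_{L^2(\mathbb T)}$, and let $H^r_s$ be the subspace of odd functions in $H^r=H^r(\mathbb T)$. Put $F(z)=f(|z|^2)z$. We write $F^{(k)}$ for the derivatives of $F$ as a map of $\mathbb R^2$, so that
\[
F'(z)w=G(z)w+H(z)\bar w,\qquad G(z)=f(|z|^2)+f'(|z|^2)|z|^2,\qquad H(z)=f'(|z|^2)z^2 .
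\]

\subsection{EWI-SP and the fitted method}
Divide each side of $\Omega$ into $M$ equal parts, and let $h$ be the largest mesh size. Let $X_M$ be the span of the products of sines with indices $1,\dots,M-1$. Denote by $P_M$ the $L^2$ projection onto $X_M$ and by $I_M$ the sine interpolation. Set $t_n=n\tau$ and
\[
\theta=\tau/\vep^2 .
\]

We first solve the linear problem. Define $\cW z=iz_t-\vep^2z_{tt}-Az$ and
\[
R=(1+4\vep^2A)^{1/2},\qquad L=\frac{R-1}{2\vep^2},\qquad B=\vep^{-2}+L .
\]
Then $0\le L\le A=\vep^2BL$. The fast and slow components of $z(t)$ are
\[
z^+=\vep^2R^{-1}(Lz-iz_t),\qquad z^-=z-z^+ ,
\]
and the equation $\cW z+g=0$ becomes
\begin{equation}\label{split}
z^-_t=-iLz^-+iR^{-1}g,\qquad z^+_t=iBz^+-iR^{-1}g .
\end{equation}
Since $0\le\vep^2LR^{-1}\le\frac12$, we have $[z]_r:=\|z^-\|_r+\|z^+\|_r\asymp\|z\|_r+\vep^2\|R^{-1}z_t\|_r$. Solving (\ref{split}) mode by mode gives
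\begin{equation}\label{energy}
[z(t)]_r\le[z(t')]_r+2\int_{t'}^t\|g(s)\|_r\,ds,\qquad t'\le t .
\end{equation}
The contribution of $g$ to $z(t)$ is $\int_{t'}^tK(t-s)g(s)\,ds$, where $K(t)=iR^{-1}(e^{-itL}-e^{itB})$.

Both methods define a $C^1$ function $\phi(t)\in X_M$, with nodal values $\psi^n=\phi(t_n)$, as the exact solution of
\begin{equation}\label{scheme}
\cW\phi+g=0,\qquad \phi(0)=I_M\psi_0,\qquad \phi_t(0)=I_M\psi_1^\vep .
\end{equation}
For $t\ge t_{J-1}$ the forcing is $g=\Pi I_MF(\phi)$, where $\Pi$ is a $J$-point extrapolation,
\begin{equation}\label{Pi}
(\Pi z)(t_n+x\tau)=\sum_{j=0}^{J-1}\ell_j(x)z(t_{n-j}),\qquad 0\le x<1,\quad n\ge J-1 .
\end{equation}
One step thus reads $\psi^{n+1}=\phi^-(t_{n+1})+\phi^+(t_{n+1})$ with
\[
\phi^\pm(t_{n+1})=e^{i\tau\beta^\pm}\phi^\pm(t_n)\mp i\tau R^{-1}\sum_{j=0}^{J-1}\Big(\int_0^1e^{i(1-x)\tau\beta^\pm}\ell_j(x)\,dx\Big)I_MF(\psi^{n-j}),
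\]
where $\beta^+=B$ and $\beta^-=-L$. The coefficients are diagonal in the sine basis and are computed once. A step costs one evaluation of $F$, one pair of fast sine transforms and $O(JM^d)$ further operations.

\medskip
\noindent\emph{EWI-SP.} Take $J=2$, $\ell_0=1+x$ and $\ell_1=-x$, and on $[0,\tau)$ take $g(t)=I_M[F(\psi_0)+tF'(\psi_0)\psi_1^\vep]$. This is the forcing that is inserted in the variation-of-constants formula in \cite[section 2.1]{BC14}. Eliminating $\phi_t$ gives the two-step recursion of that paper.

\medskip
\noindent\emph{The fitted EWI of order $p\ge2$.} Let $S=\Span\{t^je^{ikt/\vep^2}:|k|\le k_0,\ 0\le j<n_k\}$, where $k_0,n_k\ge1$. This space is translation invariant. Take $J=\dim S$, and let $\Pi$ be interpolation in $S$. That is, $\ell_j(\cdot/\tau)\in S$ and $\ell_j(-k)=\delta_{jk}$ for $0\le j,k<J$. For $\alpha\ge0$ we use
\begin{equation}\label{Sp}
S=S_p:=\Span\{t^je^{ikt/\vep^2}:\ j\ge0,\ j+|k|<p\},\qquad J=p^2,\quad k_0=p-1 .
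\end{equation}
For example, $S_2=\Span\{1,\,t,\,\cos(t/\vep^2),\,\sin(t/\vep^2)\}$.

The method is started on $[0,t_{J-1}]$ as follows. Let $\phi^{[1]}$ solve (\ref{scheme}) with $g=0$. Let $\phi^{[k+1]}$ solve it with $g$ equal to the interpolant in $S$ of $I_MF(\phi^{[k]})$ at $t_0,\dots,t_{J-1}$. Set $\phi=\phi^{[p]}$ on this interval.

The grid has to distinguish the frequencies in $S$. We call $\tau$ \emph{admissible} if
\begin{equation}\label{nonres}
|\sin(k\theta/2)|\ge\frac{\min\{1,\theta\}}{2k_0+2},\qquad 1\le k\le2k_0 .
\end{equation}
This condition does not force $\tau$ to be small in terms of $\vep$. Let $\theta_0=2\pi/(2k_0+1)$. For $\theta\le\theta_0$ the left side is at least $\sin(\theta/2)\ge\theta/\pi$, and for $\theta\in\theta_0+2\pi\mathbb N$ it is at least $\theta_0/\pi$. All these steps are admissible. Hence \emph{every desired step $\tau_*$ can be replaced by an explicit admissible step} $\tau$ with
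\[
\max\{\tau_*-2\pi\vep^2,\ \tau_*/(2k_0+2)\}\le\tau\le\tau_* .
\]

\subsection{Main results}
Fix a real number $m\ge2$ and $T>0$. For $\alpha\ge0$ we make the assumption of \cite{BC14} on the data,
\[
\text{(A)}\qquad \psi_0\in H^{m+2}_s,\quad\omega^\vep\in H^m_s,\qquad \|\psi_0\|_{m+2}+\|\omega^\vep\|_m\lesssim1 .
\]
On the solution we assume only
\[
\text{(B)}\qquad \psi\in C([0,T];H^m_s),\qquad \|\psi\|_{L^\infty([0,T]\times\Omega)}\le M_1 ,
\]
with $M_1$ independent of $\vep$. By (\ref{energy}) and a contraction argument, (B) always holds for some $T$ independent of $\vep$. Put
\[
\kappa_r=1+\frac{m-r}2,\qquad
\cE=\min\Big\{\vep^{2+\alpha},\frac{\tau^2}{\vep^{2-\alpha}}\Big\}=\vep^{2+\alpha}\min\{1,\theta^2\}.
\]
For $\alpha\ge2$ we have $\cE\le\tau^2$. For $0\le\alpha<2$ we have $\cE\le\tau^{1+\alpha/2}$, with equality at $\vep^2=\tau$.

\begin{theorem}[Error of EWI-SP]\label{T1}
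Let $\alpha\ge0$ and assume {\rm(A)} and {\rm(B)}. There are $h_0,\tau_0>0$, independent of $\vep$, such that for $h\le h_0$ and $\tau\le\tau_0$ the EWI-SP solution satisfies
\begin{equation}\label{main1}
\|\psi(t_n)-\psi^n\|_r\lesssim h^{m-r}+\tau^{\min\{2,\kappa_r\}}+\cE,\qquad \|\psi^n\|_{L^\infty}\le M_1+1,
\end{equation}
for $t_n\le T$ and $0\le r\le m$. In particular, for $r\le m-2$,
\[
\|\psi(t_n)-\psi^n\|_r\lesssim h^{m-r}+\tau^{\min\{2,\,1+\alpha/2\}} .
\]
\end{theorem}

The term $\cE$ is present for all $\vep$ and $\tau$.

\begin{theorem}[Lower bound for EWI-SP]\label{T2}
Let $0\le\alpha<2$ and assume {\rm(A)} and {\rm(B)}. Suppose that $\psi_0$ and $\omega^\vep=\omega$ are independent of $\vep$ and that
\begin{equation}\label{nondeg}
\|G(\psi_0)\omega\|_0>\|H(\psi_0)\bar\omega\|_0 .
\end{equation}
There are $c,C,h_0,\tau_0>0$ such that, for all $\vep\in(0,1]$, $h\le h_0$ and $\tau\le\tau_0$,
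\begin{equation}\label{main2}
\max_{t_n\le T}\|\psi(t_n)-\psi^n\|_0\ge c\,\cE-C(h^m+\tau^2).
\end{equation}
Consequently, if $\tau$ is small and $h^m\le\tau^2$, then
\[
\sup_{0<\vep\le1}\ \max_{t_n\le T}\|\psi(t_n)-\psi^n\|_0\asymp\tau^{1+\alpha/2}.
\]
\end{theorem}

For $f(s)=as^k$ with $a\ne0$ and $k\in\mathbb N$, which includes the cubic equation, (\ref{nondeg}) holds whenever $\psi_0\omega\not\equiv0$.

The fitted method has no such order reduction.

\begin{theorem}[Fitted EWI, well- and ill-prepared data]\label{T3}
Let $\alpha\ge0$, $p\ge2$ and $S=S_p$, and assume {\rm(A)} and {\rm(B)}. There are $h_0,\tau_0>0$, independent of $\vep$, such that for $h\le h_0$ and admissible $\tau\le\tau_0$,
\begin{equation}\label{main3}
\sup_{0\le t\le T}\|\psi(t)-\phi(t)\|_r\lesssim h^{m-r}+\tau^{\min\{p,\kappa_r\}},\qquad 0\le r\le m .
\end{equation}
Thus the uniform order in $H^r$ is $p$ as soon as $m+2\ge r+2p$.
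\end{theorem}

For $-2\le\alpha<0$ we replace (A) by
\[
\text{(A$'$)}\qquad \psi_0,\psi_1^\vep\in H^{m+2}_s,\qquad\|\psi_0\|_{m+2}+\vep^{-\alpha}\|\psi_1^\vep\|_{m+2}\lesssim1 .
\]

\begin{theorem}[Fitted EWI, singular data]\label{T4}
Let $-2\le\alpha<0$ and $p\ge2$, and assume {\rm(A$'$)} and {\rm(B)}. Let $N\ge1$ be an integer for which one of the following holds:
\begin{itemize}
\item[(i)] $\alpha>-2$ and $N+1\ge2p/(2+\alpha)$;
\item[(ii)] $F$ is a polynomial in $z,\bar z$ of degree at most $N$.
\end{itemize}
Take $S=\Span\{t^je^{ikt/\vep^2}:0\le j<p,\ |k|\le Np\}$. Then the conclusion of Theorem \ref{T3} holds, with $h^{m+2-r}$ in place of $h^{m-r}$.
\end{theorem}

The function $e^{-it/(2\vep^2)}\psi$ solves the Klein--Gordon equation $\vep^2w_{tt}-\Delta w+\frac1{4\vep^2}w=F(w)$, and (A$'$) with $\alpha=-2$ is the usual nonrelativistic scaling of its data. Case (ii) therefore gives methods of arbitrary uniform order for that equation as well.

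Finally, the exponent $\kappa_r$ in (\ref{main1}) and (\ref{main3}) is sharp.

\begin{proposition}[Regularity]\label{P5}
Consider EWI-SP (with $p=2$) or the method of Theorem \ref{T3}. Let $f\equiv1$, $\omega^\vep=0$, $0\le r<m$ and $\kappa_r<p$. There are $c>0$ and a sequence of steps $\tau\to0$ with the following property. For each of them there are $\psi_0$ with $\|\psi_0\|_{m+2}=1$, and $\vep$ making $\tau$ admissible, such that $\max_{t_n\le T}\|\psi(t_n)-\psi^n\|_r\ge c\,\tau^{\kappa_r}$ for all small $h$.
\end{proposition}

\begin{remark}
In \cite{BC14}, bounds on $\psi_t$, on $\psi_{tt}$, on the NLS solution $\psi^s$ and on $\psi-\psi^s$ are assumed, and $\tau\lesssim h$ is required for $d=2,3$. None of this is needed here. On the other hand, \cite{BC14} allows $f\in C^3$, while we do not count derivatives of $f$. The term $\tau^2$ in the $H^1$ norm requires $m\ge3$ in Theorem \ref{T1}. In \cite{BC14} the corresponding regularity of $\psi_0$ is contained in the hypothesis $\psi^s_{tt}\in H^1$.
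\end{remark}

The proofs rest on Lemma \ref{Lexp}. It states that on any interval of length $O(\tau)$ the function $F(\psi)$ lies within $O(\tau^p)$ of $S_p$, whatever the ratio $\theta$. The fitted method reproduces $S_p$ and so has order $p$. EWI-SP reproduces only the linear functions in $S_2$, and the terms that it misses are of size $\cE$. A single stability estimate turns these facts into both upper and lower bounds. The NLS is not used.

\section{Convergence of EWI-SP}

We recall the standard product and composition estimates \cite[section 2.8]{BCD}. For $r\ge0$ and smooth $\Phi:\mathbb R^2\to\mathbb C$,
\begin{equation}\label{tame}
\|gz\|_r\lesssim\|g\|_{L^\infty}\|z\|_r+\|g\|_r\|z\|_{L^\infty},\qquad
\|\Phi(z)\|_r\le C(\|z\|_{L^\infty})(1+\|z\|_r).
\end{equation}
For $s>d/2$ and $0\le r\le s$, and with $z\in H^s_s$ in the second inequality,
\begin{equation}\label{mult}
\|gz\|_r\lesssim\|g\|_s\|z\|_r,\qquad \|z-P_Mz\|_r+\|z-I_Mz\|_r\lesssim h^{s-r}\|z\|_s ;
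\end{equation}
see \cite[Chapter 5]{CHQZ} for the latter. We fix $\sigma=7/4$, so that $d/2<\sigma<m$. The following lemma is proved in the appendix.

\begin{lemma}\label{Llip}
If $a,b\in X_M$ and $\|a\|_m+\|b\|_\sigma\lesssim1$, then $\|I_M(F(a)-F(b))\|_r\lesssim\|a-b\|_r$ for $0\le r\le m$.
\end{lemma}

From now on $u=\psi^-$ and $v=\psi^+$. They satisfy (\ref{split}) with $g=F(\psi)$.

\begin{lemma}[Bounds on the solution]\label{Lreg}
Let $\alpha\ge0$ and assume {\rm(A)} and {\rm(B)}. Then, for $0\le t\le T$ and $0\le r\le m$,
\begin{gather}
\|u\|_m+\|v\|_m+\|u_t\|_m+\|v_t\|_m+\|Lu\|_m+\|Lv\|_m\lesssim1,\label{reg1}\\
\|v_t\|_r\lesssim\vep^\alpha+\vep^{\min\{2,m-r\}},\label{reg2}\\
\|v_t-\vep^\alpha e^{it/\vep^2}\omega^\vep\|_0\lesssim\vep^\alpha t+\vep^2.\label{reg3}
\end{gather}
\end{lemma}

\begin{proof}
By (A), $\|\psi_1\|_m+\|\psi_1^\vep\|_m\lesssim1$. Hence (\ref{energy}), (\ref{tame}), (B) and Gronwall's inequality give $[\psi]_m\lesssim1$.

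For fixed $\vep$, the system for $(u,v)$ is a semilinear equation in $H^m_s\times H^m_s$ with a smooth nonlinearity. Its data lie in $H^{m+1}_s\times H^{m+1}_s$, the domain of the generator. So $u$ and $v$ are $C^1$ with values in $H^m_s$ \cite[Theorem 6.1.5]{Pazy}. Differentiating (\ref{nlsw}) and using (\ref{ini}), we see that $\chi=\psi_t$ solves
\begin{equation}\label{lin}
\cW\chi+F'(\psi)\chi=0
\end{equation}
with $\chi(0)=\psi_1^\vep$ and $\chi_t(0)=i\vep^{\alpha-2}\omega^\vep$. Moreover $\chi^-=u_t$ and $\chi^+=v_t$. Write $\chi=a+b$, where $a$ and $b$ solve (\ref{lin}) with
\[
(a,a_t)(0)=(\psi_1,0),\qquad (b,b_t)(0)=\vep^\alpha(\omega^\vep,\,i\vep^{-2}\omega^\vep).
\]
By (\ref{energy}), (\ref{mult}) and Gronwall's inequality, $[a]_m\lesssim1$ and $[b]_m\lesssim\vep^\alpha$. This bounds $u_t$ and $v_t$. Then (\ref{split}) bounds $Lu$ and $Bv$, and (\ref{reg1}) follows since $L\le B$.

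Next, $a\in C^1([0,T];H^{m-1})$, and $y=a_t$ satisfies, mode by mode,
\[
\cW y+F'(\psi)y+F''(\psi)[\psi_t,a]=0,\qquad y(0)=0,\qquad \vep^2y_t(0)=-A\psi_1+F'(\psi_0)\psi_1 .
\]
The source term and $\vep^2y_t(0)$ are bounded in $H^{m-2}$, so $\|a_t\|_{m-2}\lesssim1$. Hence $a^+=\vep^2R^{-1}(La-ia_t)$ satisfies $\|a^+\|_{m-2}\lesssim\vep^2$. Interpolating with $\|a^+\|_m\lesssim1$ and using $v_t=a^++b^+$ gives (\ref{reg2}).

Finally, $b^+(0)=\vep^\alpha(1-\vep^2LR^{-1})\omega^\vep=\vep^\alpha\omega^\vep+O(\vep^2)$ in $L^2$. By (\ref{split}),
\[
\|\partial_t(e^{-it/\vep^2}b^+)\|_0\le\|Lb^+\|_0+\|F'(\psi)b\|_0\lesssim\vep^\alpha .
\]
Together with $\|a^+\|_0\lesssim\vep^2$, this proves (\ref{reg3}).
\end{proof}

Let $\tau\le1$, let $I\subset[0,T]$ be an interval of length at most $J\tau$, and let $t_*\in I$. For $j\ge1$ and $g:I\to H^m$, we write
\[
g\in\cO_j\quad\text{if}\quad\sup_{t\in I}\|g(t)\|_r\lesssim\tau^{\min\{j,\kappa_r\}}\ \text{ for every }r\in[0,m],
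\]
with constants independent of $I$ and $t_*$. Since $\kappa_r\ge1$, the statement $g\in\cO_1$ means $\|g\|_m\lesssim\tau$. We say that $g$ is \emph{of class $S$} if it is a finite sum of scalar functions in $S$ times elements of $H^m$. The spaces $S_q$ are defined by (\ref{Sp}) for all $q\ge1$.

\begin{lemma}[Local expansion]\label{Lexp}
Assume {\rm(\ref{reg1})}. For every $q\ge1$ there is $\Gamma_q$ of class $S_q$ with $F(\psi)-\Gamma_q\in\cO_q$. For $q=2$ one can take
\begin{equation}\label{exp2}
\Gamma_2(t)=F(\psi(t_*))+F'(\psi(t_*))\Big[(t-t_*)u_t(t_*)-i\vep^2\big(e^{i(t-t_*)/\vep^2}-1\big)v_t(t_*)\Big].
\end{equation}
\end{lemma}

\begin{proof}
Let $Q$ be the spectral projection onto the modes with $\tau L\le1$. We begin with four rules.

(a) By (\ref{mult}), multiplication by a function bounded in $H^m$ preserves $\cO_j$. So do $Q$ and $R^{-1}$. Multiplication by $\tau$ maps $\cO_j$ into $\cO_{j+1}$.

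(b) $\cO_i\cdot\cO_j\subset\cO_{i+j}$. Indeed, (\ref{tame}) gives $\|gz\|_r\lesssim\|g\|_r\|z\|_2+\|g\|_2\|z\|_r$. Since $\kappa_2=m/2$ and $i+m/2\ge\kappa_r$,
\[
\min\{i,\kappa_r\}+\min\{j,\kappa_2\}\ge\min\{i+j,\kappa_r\},
\]
and the same holds with $i$ and $j$ exchanged.

(c) $\tau LQ$ maps $\cO_j$ into $\cO_{j+1}$. Put $a=\min\{1,(m-r)/2\}$. On the range of $Q$ we have $\tau L\le(\tau A)^a$, so
\[
\|\tau LQg\|_r\le\tau^a\|g\|_{r+2a}\lesssim\tau^{\min\{j+a,\kappa_r\}} .
\]
Either $a=1$ or $\kappa_r=1+a\le j+a$. In both cases the exponent equals $\min\{j+1,\kappa_r\}$.

(d) On the range of $1-Q$ we have $\tau A\ge\tau L>1$. Hence $\tau\|(1-Q)w\|_r\le\tau^{\kappa_r}\|w\|_m$ and $\|(1-Q)w\|_r\le\tau^{\kappa_r}\|Lw\|_m$. In particular, $(1-Q)u$ and $(1-Q)v$ lie in every $\cO_j$.

We now construct, by induction, $U_q$ and $V_q$ of class $S_q$ with $u-U_q\in\cO_q$ and $v-V_q\in\cO_q$. By (\ref{reg1}) we may take $U_1=u(t_*)$ and $V_1=v(t_*)$. Suppose that $U_j$ and $V_j$ are known for $j\le q$, and put $\Psi_j=U_j+V_j$. Then
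\[
w:=\psi-\Psi_1=z_1+\dots+z_q,\qquad z_j=\Psi_{j+1}-\Psi_j\ \ (j<q),\qquad z_q=\psi-\Psi_q .
\]
Each $z_j$ lies in $\cO_j$, and for $j<q$ it is of class $S_{j+1}$. Taylor's formula with integral remainder, together with (\ref{tame}), (a) and (b), gives
\[
F(\psi)-\sum_{k<q}\frac1{k!}F^{(k)}(\Psi_1)[w,\dots,w]\in\cO_q .
\]
Insert $w=\sum_jz_j$. By (a) and (b), the terms whose indices add up to at least $q$ lie in $\cO_q$. The remaining terms form
\begin{equation}\label{Gamma}
\Gamma_q=\sum_{k<q}\ \sum_{j_1+\dots+j_k<q}\frac1{k!}F^{(k)}(\Psi_1)[z_{j_1},\dots,z_{j_k}] .
\end{equation}
The spaces $S_j$ are closed under conjugation, $S_{i+1}S_{j+1}\subset S_{i+j+1}$, and $\Psi_1$ is constant in time. So $\Gamma_q$ is of class $S_q$, and $F(\psi)-\Gamma_q\in\cO_q$. Define
\begin{equation}\label{picard}
\begin{aligned}
U_{q+1}(t)&=Q\Big[u(t_*)+\int_{t_*}^t\big(-iLU_q+iR^{-1}\Gamma_q\big)\,ds\Big],\\
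V_{q+1}(t)&=Q\Big[e^{i(t-t_*)/\vep^2}v(t_*)+\int_{t_*}^te^{i(t-s)/\vep^2}\big(iLV_q-iR^{-1}\Gamma_q\big)\,ds\Big].
\end{aligned}
\end{equation}
Applied to $s^je^{iks/\vep^2}$, either integral gives a polynomial of degree at most $j+1$ times $e^{ikt/\vep^2}$, plus a multiple of $1$ or of $e^{it/\vep^2}$. Hence $U_{q+1}$ and $V_{q+1}$ are of class $S_{q+1}$. By (\ref{split}), $Qu$ and $Qv$ satisfy (\ref{picard}) with $u,v,F(\psi)$ in place of $U_q,V_q,\Gamma_q$. Subtracting and using (a), (c) and (d), we get $u-U_{q+1}\in\cO_{q+1}$ and $v-V_{q+1}\in\cO_{q+1}$. This completes the induction.

For $q=1$, (\ref{picard}) and (\ref{split}) give
\[
\Psi_2=Q\Big[\psi(t_*)+(t-t_*)u_t(t_*)-i\vep^2\big(e^{i(t-t_*)/\vep^2}-1\big)v_t(t_*)\Big].
\]
The scalar coefficients of $u_t(t_*)$ and $v_t(t_*)$ are $O(\tau)$. By (d), deleting $Q$ changes $\Psi_2$ by an element of $\cO_2$. This yields (\ref{exp2}).
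\end{proof}

The next lemma applies to every method of the form (\ref{scheme})--(\ref{Pi}). Define the error, the quadrature defect and the accumulated defect by
\[
e=P_M\psi-\phi,\qquad \delta=F(\psi)-\Pi F(\psi),\qquad \cD(t)=\int_{t_{J-1}}^tK(t-s)P_M\delta(s)\,ds .
\]
Put $\eta_r=h^{m-r}+\sup_{t\le t_{J-1}}[e(t)]_r$ and $\delta_r=\sup_{t_{J-1}\le t\le T}\|\delta(t)\|_r$.

\begin{lemma}[Stability]\label{Lstab}
Suppose that $\|\psi\|_m\lesssim1$ on $[0,T]$ and that $|\ell_j|\lesssim1$ on $[0,1]$. If $\eta_\sigma+\delta_\sigma$ is smaller than a constant independent of $\vep,h,\tau$, then for $0\le r\le m$,
\begin{align}
\sup_{0\le t\le T}\|\psi(t)-\phi(t)\|_r&\lesssim\eta_r+\delta_r,\label{up}\\
\max_{t_{J-1}\le t_n\le T}\|\cD(t_n)\|_r&\lesssim\eta_r+\max_{t_n\le T}\|\psi(t_n)-\psi^n\|_r.\label{down}
\end{align}
\end{lemma}

\begin{proof}
For $t\ge t_{J-1}$ we have
\begin{equation}\label{erreq}
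\cW e+P_M\delta+\Pi\big[P_MF(\psi)-I_MF(P_M\psi)\big]+\Pi I_M\big[F(P_M\psi)-F(\phi)\big]=0 .
\end{equation}
The first bracket equals
\[
(P_M-1)F(\psi)+\big(F(\psi)-F(P_M\psi)\big)+(1-I_M)F(P_M\psi),
\]
which is $O(h^{m-r})$ in $H^r$ by (\ref{tame}) and (\ref{mult}). Let $n\ge J-1$, and suppose that $\|e(t_j)\|_\sigma\le1$ for $j\le n$. Then Lemma \ref{Llip} and (\ref{energy}) give
\begin{equation}\label{key}
\|e(t)-\cD(t)\|_r\lesssim\eta_r+\tau\sum_{j=0}^n\|e(t_j)\|_r,\qquad t_{J-1}\le t\le\min\{t_{n+1},T\}.
\end{equation}
Since $\|\cD\|_r\le2T\delta_r$, the discrete Gronwall inequality yields $\|e(t)\|_r\lesssim\eta_r+\delta_r$ on this interval, with a constant independent of $n$. For $r=\sigma$ and small $\eta_\sigma+\delta_\sigma$, we obtain $\|e(t_{n+1})\|_\sigma\le1$. By induction, (\ref{key}) holds for all $n$. Now (\ref{up}) follows from (\ref{mult}), and (\ref{down}) follows from (\ref{key}) and $\|e(t_n)\|_r\le\|\psi(t_n)-\psi^n\|_r$.
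\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By (\ref{mult}), $[e(0)]_r\lesssim h^{m-r}$. On the first step, (\ref{reg1}) gives $\|P_MF(\psi)-g\|_r\lesssim h^{m-r}+\tau$. Hence
\begin{equation}\label{start1}
\eta_r\lesssim h^{m-r}+\tau^2 .
\end{equation}
For $n\ge1$, apply (\ref{exp2}) on $I=[t_{n-1},t_{n+1}]\cap[0,T]$ with $t_*=t_n$. The extrapolation has real weights and reproduces linear functions. Therefore, in $H^r$,
\begin{equation}\label{defect}
\delta(t_n+x\tau)=F'(\psi(t_n))\big[-i\vep^2\rho(x)v_t(t_n)\big]+O\big(\tau^{\min\{2,\kappa_r\}}\big),
\end{equation}
where
\[
\rho(x)=e^{i\theta x}-(1+x)+xe^{-i\theta},\qquad |\rho(x)|\lesssim\min\{1,\theta^2\}.
\]
Let $k=\min\{2,\kappa_r\}$. By (\ref{reg2}), $\vep^2\|v_t\|_r\lesssim\vep^{2+\alpha}+\vep^{2k}$. Also $\vep^{2k}\min\{1,\theta^2\}\le\vep^{2k}\theta^k=\tau^k$. Thus $\delta_r\lesssim\cE+\tau^k$. In particular $\eta_\sigma+\delta_\sigma\lesssim h^{m-\sigma}+\tau$, so Lemma \ref{Lstab} applies for small $h$ and $\tau$. It gives the error bound in (\ref{main1}). The $L^\infty$ bound follows from the case $r=\sigma$ and Sobolev embedding.
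\end{proof}

\section{Lower bound for EWI-SP}

By (\ref{down}), it suffices to bound one sine coefficient of $\cD$ from below. This leads to an exponential sum, which we estimate first. Let $\lambda=e^{i\theta}$ and
\[
\nu=\int_0^1\rho\,dx,\qquad \mu=\int_0^1e^{-i\theta x}\rho\,dx,\qquad \mu'=\int_0^1e^{-i\theta x}\bar\rho\,dx .
\]
All three are $O(\min\{1,\theta^2\})$. With $\sinc s=(\sin s)/s$, direct integration gives
\begin{equation}\label{mu}
\mu(\theta)=1-(1+i\theta)e^{-i\theta}\sinc^2(\theta/2).
\end{equation}

\begin{lemma}\label{Lsum}
Fix $b_\pm\in\mathbb C$ with $b:=|b_+|-|b_-|>0$, and let
\[
\Sigma_n=\sum_{j=1}^{n-1}\Big[b_+\nu\lambda^j-b_-\bar\nu\lambda^{-j}-\lambda^n\big(b_+\mu-b_-\mu'\lambda^{-2j}\big)\Big].
\]
There are $c_1,N_0>0$ such that, for all $\theta>0$ and all integers $N$ with $N\min\{1,\theta\}\ge N_0$,
\[
\max_{n\le N}|\Sigma_n|\ge c_1N\min\{1,\theta^2\}.
\]
\end{lemma}

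\begin{proof}
We have $\mu=-\frac5{12}\theta^2+O(\theta^3)$ as $\theta\to0$, and $\mu\to1$ as $\theta\to\infty$. A zero $\theta>0$ of $\mu$ would satisfy $\theta-\arctan\theta\in2\pi\mathbb Z$, and hence $\theta>2\pi$. But then the second term in (\ref{mu}) has modulus at most $4\sqrt{1+\theta^2}/\theta^2<1$. Consequently $|\mu|\asymp\min\{1,\theta^2\}$.

Let $\varphi=\operatorname{dist}(\theta,\pi\mathbb Z)$. The sums of $\lambda^{\pm j}$ and $\lambda^{-2j}$ are $O(1/\varphi)$, so
\begin{equation}\label{nonressum}
|\Sigma_N|\ge\big(c(N-1)-C/\varphi\big)\min\{1,\theta^2\}.
\end{equation}
This proves the claim if $N\varphi\ge C_1$, for a suitable constant $C_1$.

Now let $N\varphi<C_1$, and take $N_0\ge C_1$. Then $\theta>\pi/2$, so $\theta$ is at distance $\varphi$ from a point $k\pi$ with $k\ge1$. We evaluate $\Sigma_n$ at that point.

If $k$ is even, then $\nu=-1$, $\mu=1$ and $\mu'=0$, so $\Sigma_n=(n-1)(b_--2b_+)$. If $k$ is odd, then $\lambda=-1$, and the first two sums are $O(1)$. Moreover $\mu'=\mu-1$ and $\operatorname{Re}\mu=1+4/(k\pi)^2$. Hence $|\mu|\ge\max\{1,|\mu'|\}$ and $|b_+\mu-b_-\mu'|\ge b$. In both cases $|\Sigma_n(k\pi)|\ge nb-C$.

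The $\theta$-derivative of each summand is $O(n)$, uniformly in $\theta$. Therefore
\[
|\Sigma_n(\theta)|\ge nb-C-Cn^2\varphi .
\]
Take $n=\lfloor\gamma N\rfloor$, where $\gamma\in(0,1]$ is fixed with $C\gamma C_1\le b/2$. Then $|\Sigma_n|\ge nb/2-C$, which is at least $c_1N$ if $N_0$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By (\ref{nondeg}) and Parseval's identity, there is a normalized sine mode $\Phi$ for which
\[
b_+=\langle G(\psi_0)\omega,\Phi\rangle\quad\text{and}\quad b_-=\langle H(\psi_0)\bar\omega,\Phi\rangle
\]
satisfy $|b_+|>|b_-|$. For small $h$ we have $\Phi\in X_M$.

We use (\ref{defect}) with $r=0$, where $\kappa_0\ge2$. We insert (\ref{reg3}) and the bounds $\|F'(\psi(t))-F'(\psi_0)\|_{L^\infty}\lesssim t$ and $\vep^4\min\{1,\theta^2\}\le\tau^2$. For $1\le j<n$ and $s=t_j+x\tau$, this gives
\[
\langle\delta(s),\Phi\rangle=-i\vep^{2+\alpha}\big(b_+\lambda^j\rho(x)-b_-\lambda^{-j}\overline{\rho(x)}\big)+O(t_n\cE+\tau^2).
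\]
On the fixed mode $\Phi$ we have $L=O(1)$ and $R=1+O(\vep^2)$, so
\[
K(t_n-s)=i\big(1-\lambda^{n-j}e^{-i\theta x}\big)+O(t_n+\vep^2).
\]
Multiplying, integrating and using $\vep^2\cE\le\tau^2$, we find
\[
\langle\cD(t_n),\Phi\rangle=\tau\vep^{2+\alpha}\Sigma_n+O(t_n^2\cE+\tau^2).
\]
Fix $T_0\in(0,T]$ and let $N=\lfloor T_0/\tau\rfloor$. If $\tau\le\tau_0$ and $\vep\le\vep_0$, with thresholds depending on $T_0$, then $N\tau\ge T_0/2$ and $N\min\{1,\theta\}\ge N_0$. Lemma \ref{Lsum} gives
\[
\max_{1\le n\le N}\|\cD(t_n)\|_0\ge\big(\tfrac12c_1T_0-CT_0^2\big)\cE-C\tau^2 ,
\]
with $C$ independent of $T_0$. Choose $T_0$ so that the bracket is positive. Then (\ref{down}) and (\ref{start1}) prove (\ref{main2}) for $\vep\le\vep_0$. For $\vep>\vep_0$ we have $\cE\le\tau^2/\vep_0^2$, so (\ref{main2}) holds after enlarging $C$. The last assertion follows by taking $\vep^2=\tau$ and using Theorem \ref{T1}.
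\end{proof}

\begin{remark}
The same barrier holds for every exponential Adams method. More generally, let (\ref{Pi}) have fixed bounded real weights that reproduce linear functions, and let the start satisfy (\ref{start1}). Then (\ref{defect}) holds with $\rho(x)=e^{i\theta x}-\sum_j\ell_j(x)e^{-ij\theta}$. By the Riemann--Lebesgue lemma, $\mu\to1$ as $\theta\to\infty$. Fix $\theta\notin\pi\mathbb Z$ with $\mu(\theta)\ne0$. The sum $\Sigma_n$ now starts at $j=J-1$, and (\ref{nonressum}) still gives $|\Sigma_N|\ge cN$ for large $N$. For $\vep^2=\tau/\theta$, the proof above bounds the error from below by $c\tau^{1+\alpha/2}-C(h^m+\tau^2)$.
\end{remark}

\section{Convergence of the fitted method}

\begin{lemma}[Weights]\label{Lw}
For admissible $\tau$, the weights $\ell_j$ exist, are unique, and satisfy $|\ell_j|\lesssim1$ on $[1-J,1]$.
\end{lemma}

\begin{proof}
In the variable $x=t/\tau$, the space $S$ is spanned by the functions $x^je^{ik\theta x}$. It is thus the solution space of $\prod_k(\partial_x-ik\theta)^{n_k}y=0$. This equation has a fundamental system with $y_j^{(i)}(0)=\delta_{ij}$ that depends continuously on $\theta\ge0$. At $\theta=0$ it consists of the monomials $x^j/j!$, for which interpolation is uniquely solvable. The claim therefore holds for $\theta\le\theta_1$, for some $\theta_1>0$.

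For $\theta\ge\theta_1$, condition (\ref{nonres}) keeps the points $\lambda_k=e^{ik\theta}$, $|k|\le k_0$, a fixed distance apart on the unit circle. The interpolation matrix has entries $x^j\lambda_k^x$ with $x=0,-1,\dots,1-J$. It is a confluent Vandermonde matrix, invertible whenever the $\lambda_k$ are distinct. By compactness its inverse is uniformly bounded. The basis functions $x^je^{ik\theta x}$ are uniformly bounded on $[1-J,1]$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Apply Lemma \ref{Lexp} with $q=p$ on $[t_{n-J+1},t_{n+1}]\cap[0,T]$. Since $\Pi$ reproduces functions of class $S$, we have $\delta=(1-\Pi)(F(\psi)-\Gamma_p)$ on the step starting at $t_n$. Lemma \ref{Lw} gives
\[
\delta_r\lesssim\tau^{\min\{p,\kappa_r\}} .
\]
The same bound holds for the interpolation defect on $[0,t_{J-1}]$.

For the start, let $d_r^k=\sup_{t\le t_{J-1}}[P_M\psi(t)-\phi^{[k]}(t)]_r$. By (\ref{energy}), $d_r^1\lesssim h^{m-r}+\tau$. The error of $\phi^{[k+1]}$ satisfies (\ref{erreq}) on $[0,t_{J-1}]$, with $\Pi$ denoting the starting interpolation and with $\phi^{[k]}$ in the last bracket. As long as $d_\sigma^k\lesssim1$, Lemma \ref{Llip} gives
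\[
d_r^{k+1}\lesssim h^{m-r}+\tau\big(\tau^{\min\{p,\kappa_r\}}+d_r^k\big).
\]
By induction, $d_r^k\lesssim h^{m-r}+\tau^{\min\{k,\kappa_r+1\}}$ for $k\le p$. Thus
\begin{equation}\label{start2}
\eta_r\lesssim h^{m-r}+\tau^{\min\{p,\kappa_r+1\}} ,
\end{equation}
and Lemma \ref{Lstab} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By (A$'$), $[\psi(0)]_{m+2}\lesssim1$. Then (\ref{energy}), (\ref{tame}) and (B) give $[\psi]_{m+2}\lesssim1$ on $[0,T]$. In particular, $Lu$, $Lv$ and $u_t$ are bounded in $H^m$. The data of $\psi_t$ in (\ref{lin}) satisfy $[\psi_t(0)]_m\lesssim\vep^\alpha$, so $\|v_t\|_m\lesssim\vep^\alpha$. Since $Bv=-iv_t+R^{-1}F(\psi)$ and $B\ge\vep^{-2}$,
\begin{equation}\label{vsmall}
\|v\|_m\lesssim\vep^{2+\alpha}.
\end{equation}

We repeat the proof of Lemma \ref{Lexp} for $q\le p$. Rules (a)--(d) are unchanged. We now start from
\[
U_1=u(t_*),\qquad V_1=e^{i(t-t_*)/\vep^2}v(t_*).
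\]
By (\ref{split}), $u-U_1$ and $v-V_1$ lie in $\cO_1$.

The coefficients $F^{(k)}(\Psi_1)$ in (\ref{Gamma}) now depend on $t$. In case (ii) they are trigonometric polynomials in $t/\vep^2$ of degree at most $N$. In case (i), (\ref{vsmall}) gives
\[
\|\Psi_1(t)-\psi(t_*)\|_m\lesssim\vep^{2+\alpha}\min\{1,\theta\}\le\tau^{1+\alpha/2}.
\]
Replace $F^{(k)}(\Psi_1)$ by its Taylor polynomial of degree $N$ about $\psi(t_*)$. This is a trigonometric polynomial in $t/\vep^2$ of degree at most $N$. The replacement changes $\Gamma_q$ by $O(\tau^{(N+1)(1+\alpha/2)})=O(\tau^p)$ in $H^m$. So in both cases the coefficients may be taken to be such trigonometric polynomials, and still $F(\psi)-\Gamma_q\in\cO_q$.

It remains to identify the class of $\Gamma_q$. Let
\[
Y_q=\Span\{t^je^{ikt/\vep^2}:j<q,\ |k|\le Nq\},\qquad Z_q=\Span\{t^je^{ikt/\vep^2}:j\le q,\ |k|\le Nq\}.
\]
Then $Y_q\subset Z_q\subset Y_{q+1}$ and $Z_iZ_j\subset Z_{i+j}$, and $U_1,V_1$ are of class $Y_1$. Suppose that $U_{j+1}$ and $V_{j+1}$ are of class $Z_j$ for $1\le j<q$. Then $z_j$ is of class $Z_j$ for $j<q$, and (\ref{Gamma}) shows that $\Gamma_q$ is of class $Y_q$. The integrals in (\ref{picard}) map $Y_q$ into $Z_q$, so $U_{q+1}$ and $V_{q+1}$ are of class $Z_q$. By induction, $\Gamma_p$ is of class $Y_p=S$.

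The proof of Theorem \ref{T3} now applies unchanged. Because $\psi$ and $\vep^2\psi_1^\vep$ are bounded in $H^{m+2}$, every term $h^{m-r}$ in that proof and in Lemma \ref{Lstab} improves to $h^{m+2-r}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P5}]
Let $\psi_0$ be a sine mode with $A\psi_0=\Lambda\psi_0$ and $\|\psi_0\|_{m+2}=1$, where $\Lambda$ is large. Take $\tau=2\pi/\Lambda$, so that $\|\psi_0\|_r\asymp\tau^{\kappa_r}$. Since the equation is linear, (\ref{energy}) gives (B) uniformly in $\Lambda$ and $\vep$.

With $\Lambda$ fixed, let $\vep\to0$ along values for which $\tau$ is admissible. Solving the scalar equation gives $\psi(t)=(e^{i(1-\Lambda)t}+o(1))\psi_0$. The nodal values are thus $(e^{it_j}+o(1))\psi_0$. The weights are bounded and sum to $1$, so
\[
\Pi\psi=\big(e^{it_j}+O(\tau)+o(1)\big)\psi_0\quad\text{on }[t_j,t_{j+1}).
\]
On this mode, $K(t)=i(e^{-it\Lambda}-e^{it(\vep^{-2}+\Lambda)})+o(1)$. Its integral over any interval of length $\tau$ is $o(1)$. Hence $\Pi\psi$ contributes $(O(\tau)+o(1))\psi_0$ to $\cD(t_n)$, while $\psi$ contributes $(i\int_{t_{J-1}}^{t_n}e^{is}ds+o(1))\psi_0$. Therefore
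\[
\cD(t_n)=\big(e^{it_n}-1+O(\tau)+o(1)\big)\psi_0 .
\]
For $t_n$ close to $\min\{T,1\}$ and small $\vep$, we get $\|\cD(t_n)\|_r\ge c\tau^{\kappa_r}$. By (\ref{start1}) or (\ref{start2}), $\eta_r$ is negligible against $\tau^{\kappa_r}$ when $\tau$ is small and $h$ is small in terms of $\tau$. The claim follows from (\ref{down}).
\end{proof}

\section{Comparison with numerical results}

We report no new computations, but section 4 can be compared with the experiments of \cite[section 5]{BC14}. These treat the cubic equation in one dimension and list $H^1$ errors at $t=1$. For small $\vep$ and $\alpha=0$, the non-oscillating term of $\Sigma_n$ suggests an error roughly proportional to $\vep^2|\mu(\theta)|$. Table \ref{tab} sets five of the published errors beside this quantity. The ratio stays between about $1.4$ and $2.1$, while the scaled error varies by two orders of magnitude. The large value of $|\mu|$ near $\theta=3$ also accounts for the negative convergence rates recorded in \cite{BC14}.

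\begin{table}[htb]
\centering
\begin{tabular}{lccccc}\toprule
$\theta=\tau/\vep^2$&0.2&0.8&3.2&12.8&51.2\\
$\vep$&$2^{-7}$&$2^{-8}$&$2^{-8}$&$2^{-8}$&$2^{-8}$\\ \midrule
error in \cite{BC14}&1.50E-6&6.01E-6&6.19E-5&2.20E-5&2.16E-5\\
error$/\vep^2$&0.025&0.39&4.1&1.4&1.4\\
$|\mu(\theta)|$&0.017&0.25&1.9&1.0&0.99\\ \bottomrule
\end{tabular}
\caption{Published temporal errors of EWI-SP for $\alpha=0$, and the factor (\ref{mu}).}\label{tab}
\end{table}

\section{Conclusion}

For ill-prepared data, the oscillation of the NLSW contributes an error of exact size $\min\{\vep^{2+\alpha},\tau^2\vep^{\alpha-2}\}$ to EWI-SP, and the uniform order of the method is $1+\alpha/2$. Extrapolating the nonlinearity with polynomials times harmonics of $e^{it/\vep^2}$ removes this term. It yields any uniform order with one evaluation of the nonlinearity per step, for all $\alpha>-2$, and also for $\alpha=-2$ when the nonlinearity is a polynomial. Non-polynomial nonlinearities at $\alpha=-2$ are not covered. The constants for the fitted method depend on the number of steps $J$, and we have not tested its practical efficiency.

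\section*{Appendix: proof of Lemma \ref{Llip}}

Put $w=a-b$. Then $F(a)-F(b)=g_1w+g_2\bar w$, where
\[
g_1=\int_0^1G(a-sw)\,ds,\qquad g_2=\int_0^1H(a-sw)\,ds .
\]
These functions are even in each variable, and $\|g_j\|_\sigma\lesssim1$ by (\ref{tame}).

Consider the linear map $z\mapsto I_M(g_jz)$ on $X_M$. By the discrete Parseval identity, its norm in $L^2$ is at most $\|g_j\|_{L^\infty}$. By (\ref{mult}), its norm in $H^\sigma$ is at most $C\|g_j\|_\sigma$. Interpolation proves the lemma for $0\le r\le\sigma$.

For $\sigma<r\le m$, the operator $I_M$ is uniformly bounded on $H^r_s$, and (\ref{tame}) gives $\|g_j\|_r\lesssim1+\|w\|_r$. Since $\|w\|_{L^\infty}\lesssim\min\{1,\|w\|_r\}$,
\[
\|I_M(F(a)-F(b))\|_r\lesssim\|w\|_r+(1+\|w\|_r)\|w\|_{L^\infty}\lesssim\|w\|_r .
\]
This completes the proof.\qed

\end{document}
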